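\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\GSM}{G_{\rm SM}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\U}{{\rm U}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}
\title{Cosmic Strings in Grand Unified Theories of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Cosmic strings are believed to form generically after inflation in
supersymmetric grand unified theories. The main evidence is a survey of
breaking schemes through regular subgroups, for groups of rank at most
eight. Here we remove both restrictions. For the standard embedding of
the Standard Model in $\SU(N)$, $\Spin(N)$ or $E_6$, we find every closed
subgroup whose breaking produces no walls, strings or monopoles.

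We then require three chiral families, and an unbroken gauge group
consisting of the Standard Model and $\Z_2$ matter parity. We prove that
no $\SU(N)$ meets these requirements, so that only $\Spin(10)$ and $E_6$
remain among simple groups of all ranks. If a gauge symmetry breaks after
inflation without producing walls or monopoles, topological strings then
form, unless the symmetry is one of exactly six subgroups of $E_6$.

\section{Introduction}

A Grand Unified Theory (GUT) based on a simple group predicts monopoles,
which inflation has to dilute. Supersymmetric hybrid
inflation~\cite{hybrid} ends with the breaking of a gauge symmetry, and
this transition can create new defects~\cite{kibble}. If they are strings,
the model is strongly constrained. In the review of
Sakellariadou~\cite{review}, the Cosmic Microwave Background (CMB) limits
the coupling of F-term inflation to $\kappa\lesssim7\times10^{-7}$. The
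limits on the string tension have since reached $G\mu<3.66\times10^{-8}$
from the CMB~\cite{act}, and $G\mu\lesssim10^{-10}$ for stable strings
from pulsar timing (see Ref.~\cite{bds}). It is therefore important to
know exactly when strings can be avoided.

The case for genericity made in Ref.~\cite{review} rests on the survey of
Jeannerot, Rocher and Sakellariadou~\cite{jrs,rjs}, who listed chains of
maximal regular subgroups for groups of rank up to eight. Strings were
found in all acceptable $\SO(10)$ schemes. For $E_6$ the proportion is
$100\%$ with nonthermal leptogenesis, $98\%$ with thermal leptogenesis,
and $80\%$ if matter parity is also given up. A similar behaviour was
expected for larger groups, but an exhaustive analysis was regarded as
impossible.

Jeannerot~\cite{jeannerot} later gave a general argument. She showed that
two $\U(1)$ factors during inflation imply topological strings, and argued
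that a single factor gives embedded strings, which become topological when
a discrete symmetry survives. The $\Z_2$ strings of $\SO(10)$ go back to
Ref.~\cite{kls}, and the absence of monopoles in flipped $\SU(5)$ to
Ref.~\cite{dkn}. More recent studies have treated composite and metastable
defects in particular chains~\cite{ls,bds}. We know of no complete list of
the exceptions.

Three questions are thus open: (i) which groups can break after inflation
without leaving any topological defect? (ii) when does an unbroken
discrete symmetry force strings? and (iii) which simple groups are
compatible with three families and a gauged matter parity?

In Section {\bf 2} we express the string charges through invariants of the
group unbroken during inflation, and answer the second question. In
Section {\bf 3} we answer the first, for regular and special subgroups
alike. In Section {\bf 4} we answer the third, and combine the answers
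into our main statement, Result~\ref{main}. Section {\bf 5} contains the
conclusions.

\section{Topological Defects after Inflation}

\subsection{Symmetry Breaking Schemes}

Let $G$ be a compact, simple and simply connected group. The Standard
Model (SM) group is $\GSM={\rm S}(\U(3)\times\U(2))$, and we write
\begin{equation}
Y={\rm diag}(-\tfrac13,-\tfrac13,-\tfrac13,\tfrac12,\tfrac12)~,\qquad
m={\rm diag}(0,0,-1,1,0)~.
\end{equation}
The difference between $m$ and the hypercharge $Y$ lies in
$\su(3)\oplus\su(2)$. The loop $e^{2\pi itm}$, $0\le t\le1$, generates
$\pi_1(\GSM)=\Z$. A one-dimensional representation of hypercharge $y$
winds $y$ times along it.

In Sections {\bf 3} and {\bf 4} we use the {\sl standard embedding}
$\GSM\subset\SU(5)\subset G$, with $\SU(5)$ regular and of index one. For
simply laced $G$ it follows from the canonical normalisation of the three
couplings, at index one, and from charge quantisation, $e^{2\pi im}=1$.
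Indeed, $m$ is then a vector of the root lattice with squared length
$\frac23+\frac12+\frac56=2$. It is therefore a root, and it generates
$\SU(5)$ together with the SM roots. (Schellekens~\cite{schellekens} used
this idea in string theory.) We keep $\GSM$ fixed, so that flipped models
appear as choices of the intermediate group.

A scheme is a chain of closed subgroups
\begin{equation}
G\to\cdots\to H=H^{(1)}\to H^{(2)}\to\cdots\to K~,
\end{equation}
where $H$ is unbroken during the last inflationary era and $K$ has
identity component $\GSM$. It is {\sl acceptable} if no step after
inflation produces walls or monopoles, that is, if $\pi_0$ and $\pi_2$ of
each $H^{(i)}/H^{(i+1)}$ are trivial. The homotopy sequences of the
fibrations $H^{(i)}/K\to H^{(i)}/H^{(i+1)}$ then show, by induction from
the last step, that $H/K$ has trivial $\pi_0$ and $\pi_2$, and that
\begin{equation}
1\to\pi_1(H^{(i+1)}/K)\to\pi_1(H^{(i)}/K)\to\pi_1(H^{(i)}/H^{(i+1)})\to1
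\end{equation}
is exact. Hence strings form at some step if and only if $\pi_1(H/K)$ is
nontrivial. The intermediate steps need not be enumerated.

We call $H$ {\sl admissible} if $\pi_0(H/K)$ and $\pi_2(H/K)$ are trivial,
and {\sl defect-free} if $\pi_1(H/K)$ is trivial as well. When no $K$ is
specified, we mean $K=\GSM$.

\subsection{Criterion for String Formation}

We use the following facts about a compact connected group $H_0$ with
semisimple part $H'$ and a centre of dimension $c$~\cite{btd}. Its $\pi_2$
vanishes. Its $\pi_1$ is the integral lattice of a maximal torus modulo
the coroot lattice $\Lambda_H$, and is isomorphic to
$\Z^c\oplus\pi_1(H')$. The homomorphisms $\pi_1(H_0)\to\Z$ are the winding
numbers of the one-dimensional representations. Finally, the centraliser
of a torus in $H_0$ is connected.

Let $H_0$ be the identity component of $H$. Walls are absent when
$H=H_0K$. In that case $H_0/\GSM$ is a covering of $H/K$, so the two spaces
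have the same $\pi_2$, and
\begin{equation}
1\to\pi_1(H_0/\GSM)\to\pi_1(H/K)\to(K\cap H_0)/\GSM\to1~.
\label{cover}
\end{equation}
The groups $\pi_2(H_0/\GSM)$ and $\pi_1(H_0/\GSM)$ are the kernel and the
cokernel of $\pi_1(\GSM)\to\pi_1(H_0)$.

The hypercharges of the one-dimensional representations of $H_0$ form a
group $q\Z$, with $q\ge0$. We have $q=0$ exactly when $Y$ lies in the Lie
algebra $\h'$ of $H'$. In a suitable basis of $\Z^c$, the image of the
generator of $\pi_1(\GSM)$ is $(q,0,\dots,0;\tau)$, with
$\tau\in\pi_1(H')$. It has infinite order if and only if $q\neq0$. Taking
the quotient by it, we obtain:

\begin{result}\label{crit}
$H$ is admissible if and only if $H=H_0K$ and $Y\notin\h'$. In that case
\begin{equation}
\pi_1(H_0/\GSM)\cong\Z^{c-1}\oplus{\cal T}~,\qquad
|{\cal T}|=q\,|\pi_1(H')|~.
\end{equation}
An admissible $H$ is defect-free if and only if $c=q=1$, $H'$ is simply
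connected, and $K\cap H_0=\GSM$.
\end{result}

The factor $\Z^{c-1}$ is the one found in Ref.~\cite{jeannerot}. Strings
in $\pi_1(H_0/\GSM)$ are trivial in $\pi_1(G/K)=K/\GSM$, so they can break
on heavy monopoles~\cite{pv}. Strings with a nontrivial image in
$(K\cap H_0)/\GSM$ are absolutely stable.

\subsection{Groups of Maximal Rank}

By Eq.~(\ref{cover}), a discrete symmetry adds string charges only through
its elements in $H_0$. We now show that it cannot escape this way if the
rank has not been lowered before inflation.

Let $G$ be simply laced, with root lattice $\Lambda$, and let $H$ be
defect-free and of the same rank as $G$. Let $z$ span the centre of $\h$.
Since $\pi_1(H_0)=\Lambda/\Lambda_H\cong\Z$ has no torsion, we have
$\Lambda_H=\Lambda\cap z^\perp$. A root of $G$ orthogonal to $z$ is thus a
vector of squared length 2 in the simply laced root lattice $\Lambda_H$,
and so it is a root of $H_0$. It follows that $H_0$ is the full
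centraliser of $z$ in $G$.

An element of $K$ normalises $H_0$, so it sends $z$ to $\pm z$. If it
commutes with $Y$ the sign is positive, because $Y\notin\h'$ means
$\langle z,Y\rangle\ne0$. It then belongs to $H_0$, and by
Result~\ref{crit} to $\GSM$.

\begin{result}\label{maxrank}
Let $G$ be simply laced, and let $K\neq\GSM$ commute with hypercharge.
Every acceptable scheme with ${\rm rank}\,H={\rm rank}\,G$ produces
strings after inflation.
\end{result}

\subsection{Strings at the End of Hybrid Inflation}

One can also decide whether strings appear at the first step, with a
tension set by the inflationary scale. The superpotential is
\begin{equation}
W=\kappa S(\bar\Phi\Phi-M^2)~.
\label{W}
\end{equation}
Suppose, as is usual, that
$\langle\Phi\rangle=\langle\bar\Phi\rangle^\dagger$ has a definite weight
$\lambda\ne0$ under a maximal torus of $H_0$. Let $J\subset H_0$ be the
stabiliser of the line $\C\langle\Phi\rangle$. The orbit ${\cal M}$ of
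$\langle\Phi\rangle$ is a circle bundle over $H_0/J$, and
$\pi_2(H_0/J)=\Lambda_H/\Lambda_J$. The homotopy sequence reads
\begin{equation}
0\to\pi_2({\cal M})\to\Lambda_H/\Lambda_J
\stackrel{\lambda}{\longrightarrow}\Z\to\pi_1({\cal M})~.
\end{equation}
Therefore $\pi_1({\cal M})$ contains $\Z/k\Z$, where $k$ is the greatest
common divisor of the Dynkin labels of $\lambda$ ($k=0$ if they all
vanish). For multiples of a fundamental weight these are the $\Z_k$
strings of Refs.~\cite{ot,kb}.

If there are no monopoles, $\Lambda_J$ has corank at most one in
$\Lambda_H$. Since $\lambda$ vanishes on $\Lambda_J$, its dominant Weyl
image has at most one nonzero label. An acceptable first step thus
produces strings unless $\lambda$ restricts on $H'$ to a Weyl image of a
single fundamental weight. In particular, a coupling $\Phi\nu^c\nu^c$ to a
right-handed neutrino of definite weight makes $k$ even, and gives strings
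at the end of inflation for every gauge group.

\section{Defect-Free Groups}

\subsection{Visible and Hidden Factors}

We now find all connected defect-free $H_0\subset G$. By
Result~\ref{crit} we may assume $c=1$ and $Y\notin\h'$.

Let $\h_{\rm hid}$ be the sum of the simple ideals of $\h$ which commute
with $\GSM$. Let $\h_{\rm vis}$ be spanned by $Y$ and the other simple
ideals, so that $\h=\h_{\rm vis}\oplus\h_{\rm hid}$. The components of
$\h$ which are not SM singlets generate an ideal, and this is the sum of
those other simple ideals. Hence these components and $Y$ generate
$\h_{\rm vis}$.

The space $(H_{\rm vis}/\GSM)\times H_{\rm hid}$ covers $H_0/\GSM$ with
degree $|H_{\rm vis}\cap H_{\rm hid}|$. Thus $H_0$ is defect-free if and
only if
\begin{equation}
H_{\rm vis}\ \mbox{is defect-free}~,\qquad\pi_1(H_{\rm hid})=1~,\qquad
H_{\rm vis}\cap H_{\rm hid}=1~.
\label{split}
\end{equation}

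The additional gauge bosons that are not SM singlets fall into the
multiplets
\begin{equation}
\begin{array}{lll}
X=(3,2)_{-5/6}~,&Q=(3,2)_{1/6}~,&U=(\bar3,1)_{-2/3}~,\\
E=(1,1)_1~,&D=(3,1)_{-1/3}~,&L=(1,2)_{1/2}~,
\end{array}
\end{equation}
and their conjugates. The complexification of $\h$ is an SM submodule,
closed under conjugation, so it selects a subspace of the multiplicity
space of each multiplet. In the groups below $X$ occurs once, and it
generates $\su(5)\ni Y$. Therefore $X$ must be absent from $\h$. This
condition is enough to determine the possible $\h_{\rm vis}$.

\subsection{The Groups $\SU(N)$}

Write $\C^N=D\oplus L\oplus\C^n$, with $n=N-5$. The additional non-singlet
components of $\h$ are ${\rm Hom}(A,D)$, ${\rm Hom}(B,L)$ and their
adjoints, for subspaces $A,B\subset\C^n$ of dimensions $a,b$. The
commutator of ${\rm Hom}(A,D)$ with ${\rm Hom}(L,B)$ gives $X$ unless
$A\perp B$.

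For $A\perp B$ we get $H_{\rm vis}={\rm S}(\U(D\oplus A)\times\U(L\oplus
B))$. This group is defect-free, since its semisimple part is simply
connected and the determinant on $L\oplus B$ has hypercharge 1. The hidden
factor is semisimple and commutes with it, so it acts only on
$(A\oplus B)^\perp\subset\C^n$. Equation~(\ref{split}) gives:

\begin{result}\label{sun}
The connected defect-free subgroups of $\SU(N)$ are
\begin{equation}
{\rm S}(\U(3+a)\times\U(2+b))\times H_{\rm hid}~,
\end{equation}
with $H_{\rm hid}$ any closed simply connected subgroup of
$\SU(N-5-a-b)$.
\end{result}

\subsection{The Groups $\Spin(N)$}

Write $\C^N=D\oplus L\oplus\bar D\oplus\bar L\oplus\C^n$, with $n=N-10$,
and identify the complexified Lie algebra with $\wedge^2\C^N$. Then
\begin{equation}
X=D\wedge\bar L~,\quad Q=D\wedge L~,\quad U=D\wedge D~,\quad
E=L\wedge L~.
\end{equation}
The remaining non-singlet components of $\h$ are $D\wedge A$, $L\wedge B$
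and their conjugates, with $A,B\subset\C^n$ of dimensions $a,b$. A
commutator contracts one factor from each side with the invariant bilinear
form, which we denote by a dot. From $[D\wedge A,\bar L\wedge\bar B]$ and
the absence of $X$ we get $A\cdot\bar B=0$.

Suppose first that $Q$ is present. Then $U$ and $E$ are absent, because
$[Q,\bar U]=\bar X$ and $[Q,\bar E]=X$. The absence of $U$ gives
$A\cdot A=0$. Moreover,
\begin{equation}
[Q,\bar D\wedge\bar A]=L\wedge\bar A~,\qquad
[Q,\bar L\wedge\bar B]=D\wedge\bar B~,
\end{equation}
so $B=\bar A$. Thus $\h_{\rm vis}$ is the unitary algebra of the isotropic
space $D\oplus\bar L\oplus\bar A$.

Suppose now that $Q$ is absent. Then also $A\cdot B=0$, and the colour and
weak sectors act on orthogonal real subspaces. If $U$ is present,
$[U,\bar D\wedge\bar A]=D\wedge\bar A$ forces $A=\bar A$, and the colour
sector generates $\so(6+a)$. If $U$ is absent, $A\cdot A=0$, and it
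generates $\su(3+a)$ acting on $D\oplus\bar A$. In the same way, the weak
sector generates $\so(4+b)$ if $E$ is present, and $\su(2+b)$ otherwise.
The multiplets $U$ and $E$ cannot both be present, since
$Y\in\so(6)\oplus\so(4)$.

There are thus four possibilities for the image of $H_{\rm vis}$ in
$\SO(N)$. We list them with the number $d$ of real dimensions on which
they act:
\begin{equation}
\begin{array}{lll}
{\rm (i)}&\U(5+a)~,&d=10+2a~,\\
{\rm (ii)}&\SO(6+a)\times\U(2+b)~,&d=10+a+2b~,\\
{\rm (iii)}&\U(3+a)\times\SO(4+b)~,&d=10+2a+b~,\\
{\rm (iv)}&{\rm S}(\U(3+a)\times\U(2+b))~,&d=10+2a+2b~.
\end{array}
\label{spinlist}
\end{equation}
Let $-1$ be the nontrivial element of the kernel of $\Spin(N)\to\SO(N)$.
In cases (i)--(iii), $H_{\rm vis}$ is the connected double cover and
contains $-1$. In case (iv) it lies in $\SU(5+a+b)$, which lifts
isomorphically, so it does not contain $-1$.

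In each case the semisimple part is a direct product of special unitary
and spin groups. There is also a one-dimensional representation of
hypercharge $\pm1$. It is the determinant of a unitary factor in
(ii)--(iv). In (i), where $Y$ has trace $-2$, it is the square root of the
determinant, which exists on the double cover. All four types are
therefore defect-free.

The hidden algebra lies in $\so(n)$ and annihilates $A$ and $B$. Hence
$H_{\rm hid}\subset\Spin(N-d)$ and
$H_{\rm vis}\cap H_{\rm hid}\subset\{\pm1\}$.

\begin{result}\label{spinn}
The connected defect-free subgroups of $\Spin(N)$, $N\ge10$, are the
products $H_{\rm vis}\times H_{\rm hid}$, with $H_{\rm vis}$ as in
Eq.~(\ref{spinlist}) and $H_{\rm hid}$ a closed simply connected subgroup
of $\Spin(N-d)$. In cases (i)--(iii), $H_{\rm hid}$ must not contain $-1$.
\end{result}

\subsection{The Group $E_6$}

Under $\SU(6)\times\SU(2)_I$ the adjoint representation is
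$(35,1)+(1,3)+(20,2)$~\cite{slansky}, with $20=\wedge^3\C^6$. Under
$\SU(5)\subset\SU(6)$ it becomes
\begin{equation}
78=24\oplus\bigl[\,5\oplus(10\otimes V)\oplus{\rm c.c.}\bigr]\oplus
\mathfrak u(2)~,
\end{equation}
where $V=\C^2$ is the doublet of $\SU(2)_I$, $5=D+L$ and $10=Q+U+E$. Thus
$\h$ selects three subspaces $V_Q,V_U,V_E\subset V$, and $\h_{\rm hid}$ is
either zero or $\su(2)_I$.

We first show that $\h'$ is regular. The $X$ and $\bar X$ components of
the commutators of $Q\otimes v$ with the conjugates of $U\otimes v'$ and
$E\otimes v'$ are nonzero multiples of $\langle v',v\rangle$. Hence
$V_U,V_E\subset V_Q^\perp$. We also have, as subspaces,
\begin{equation}
[U\otimes v,E\otimes v']=\epsilon(v,v')\,\bar D~,\qquad
[D,U\otimes v]=\overline{E\otimes v^\perp}~.
\end{equation}
If $V_U$ and $V_E$ are distinct lines, the first relation puts $D$ in
$\h$, and the second then gives $V_E=V_U^\perp$. In all cases, therefore,
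there is an orthonormal basis $v_1,v_2$ in which the three subspaces are
coordinate subspaces. After an $\SU(2)_I$ rotation, $\h'$ is generated by
root spaces of a fixed maximal torus $T$.

Let $\Lambda_0$ be the lattice spanned by the SM roots, and let $\alpha_i$
be a root in $Q_i=Q\otimes v_i$. Modulo $\Lambda_0$, the roots in each
multiplet are equal to the following vectors, where $I$ denotes a root of
$\SU(2)_I$:
\begin{equation}
\begin{array}{llll}
\bar X:\ m~,&Q_i:\ \alpha_i~,&U_i:\ \alpha_i-m~,&E_i:\ \alpha_i+m~,\\
\bar D:\ \alpha_1+\alpha_2~,&\bar L:\ \alpha_1+\alpha_2-m~,&
I:\ \alpha_1-\alpha_2~.&
\end{array}
\end{equation}
In particular $m,\alpha_1,\alpha_2$ form a basis of $\Lambda/\Lambda_0$.

The condition $Y\notin\h'$ says that some linear form $\omega$ vanishes on
the roots of $H_0$ and has $\omega(m)=1$. Put $t_i=\omega(\alpha_i)$. Each
multiplet other than $X$ defines a line in the $(t_1,t_2)$ plane, on which
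$\omega$ vanishes on that multiplet:
\begin{equation}
\begin{array}{lll}
Q_i:\ t_i=0~,&U_i:\ t_i=1~,&E_i:\ t_i=-1~,\\
D:\ t_1+t_2=0~,&L:\ t_1+t_2=1~,&I:\ t_1=t_2~.
\end{array}
\label{lines}
\end{equation}
The lines of the multiplets in $\h$ must have a common point.

The Cartan subalgebra $\mathfrak t_H$ of $H_0$ is spanned by $\Lambda_H$
and $m$, so
\begin{equation}
\pi_1(H_0/\GSM)=(\Lambda\cap\mathfrak t_H)/(\Lambda_H+\Z m)~.
\label{torsion}
\end{equation}
This is the torsion subgroup of $\Lambda/(\Lambda_H+\Z m)$. The latter
group is the quotient of $\Z\alpha_1+\Z\alpha_2=\Z^2$ by the normals of
the selected lines. The possible normals are $(1,0)$, $(0,1)$, $(1,1)$ and
$(1,-1)$, and any two of them form a basis of $\Z^2$, except the last two.

Thus, no line or a single line gives a defect-free group. The sets
$\{D,I\}$ and $\{L,I\}$ give $\Z_2$ strings. Any other set of two or more
concurrent lines has $\Lambda_H+\Z m=\Lambda$ and is defect-free. In that
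case $\omega$ is integral and $\Lambda_H=\Lambda\cap\ker\omega$, so the
set consists of all the lines through an integer point. The integer
intersection points of the lines (\ref{lines}) are the nine points with
$t_i\in\{0,\pm1\}$, together with $(-1,2)$ and $(2,-1)$. The Weyl
reflection of $\SU(2)_I$ exchanges $t_1$ and $t_2$.

\begin{result}\label{e6}
Up to conjugation by $\SU(2)_I$, the connected defect-free subgroups of
$E_6$ are the fourteen groups $H'\cdot\U(1)_Y$ of Table~\ref{tab}.
\end{result}

\begin{table}[ht]
\centering
\begin{tabular}{clcl}
\hline
Rank&Lines&Point&$H'$\\
\hline
4&none&&$\SU(3)_C\times\SU(2)_L$\\
\hline
5&$Q_i$&&$\SU(5)$, flipped\\
5&$U_i$&&$\SU(4)_C\times\SU(2)_L$\\
5&$E_i$&&$\SU(3)_C\times\SU(2)_L\times\SU(2)_R$\\
5&$D$&&$\SU(4)\times\SU(2)_L\subset\SU(6)$\\
5&$L$&&$\SU(3)_C\times\SU(3)_L\subset\SU(6)$\\
5&$I$&&$\SU(3)_C\times\SU(2)_L\times\SU(2)_I$\\
\hline
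6&$Q_1,Q_2,D,I$&$(0,0)$&$\Spin(10)$, flipped\\
6&$Q_1,U_2,L$&$(0,1)$&$\SU(6)$, flipped\\
6&$Q_1,E_2$&$(0,-1)$&$\SU(5)\times\SU(2)_R$\\
6&$U_1,U_2,I$&$(1,1)$&$\SU(5)_C\times\SU(2)_L$\\
6&$U_1,E_2,D$&$(1,-1)$&$\SU(5)_C\times\SU(2)_L$\\
6&$E_1,E_2,I$&$(-1,-1)$&$\SU(3)_C\times\SU(2)_L\times\SU(3)_R$\\
6&$E_1,L$&$(-1,2)$&$\SU(3)_C\times\SU(3)_L\times\SU(2)_R$\\
\hline
\end{tabular}
\caption{The connected defect-free subgroups of $E_6$. The two groups with
$H'=\SU(5)_C\times\SU(2)_L$ contain hypercharge in different ways.}
\label{tab}
\end{table}

\subsection{Genericity at Large Rank}

The lists give a quantitative form of genericity even without matter
parity. We count the connected admissible groups which contain a fixed
maximal torus of $G$. This convention counts groups, whereas
Ref.~\cite{jrs} counts chains.

In $\SU(5+n)$ these groups correspond to the partitions of $n+2$ objects
(the colour block, the weak block and $n$ singlets) in which the first two
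are separated. There are $B_{n+2}-B_{n+1}$ of them, where $B_n$ is the
Bell number. By Result~\ref{sun} the defect-free ones are those with two
parts. Their fraction is exactly
\begin{equation}
\frac{2^n}{B_{n+2}-B_{n+1}}~,
\end{equation}
which is $8/37$ for $\SU(8)$ and $16/151$ for $\SU(9)$.

In $\Spin(10+2n)$, maximal rank excludes case (iv) of
Eq.~(\ref{spinlist}) and odd orthogonal factors. It also forces $d=N$,
since otherwise $H_{\rm hid}$ would have maximal rank in $\Spin(N-d)$ and
contain $-1$. Each of the $n$ extra planes then joins the orthogonal
factor, if there is one, or joins the unitary factor with one of two
orientations. This gives $2^n+2\cdot3^n$ defect-free groups. The
partitions above supply at least $B_{n+2}-B_{n+1}\ge B_{n+1}$ admissible
ones. In both series, the defect-free fraction decreases faster than any
exponential in the rank.

\section{Genericity of String Formation with Matter Parity}

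\subsection{Choice of the Gauge Group}

Following Refs.~\cite{review,jrs}, we now require the scheme to end on
\begin{equation}
K=\GSM\times\Z_2\subset G~,
\end{equation}
where the generator $P$ of $\Z_2$ is matter parity. Sufficient conditions
for a gauged matter parity are given by Martin~\cite{martin}; here we need
necessary ones.

The chiral superfields form a finite-dimensional representation $R$ of
$G$. Under $K$, it must consist of $n_f$ families with $P=-1$, together
with a self-conjugate representation. The latter includes the Higgs
doublets, the singlets and all fields with a $K$-invariant mass. We assume
that $n_f$ is odd.

Let $F=\chi_R-\chi_{\bar R}$ be the difference of characters. On the torus
$T_5$ of $\GSM$, with elements $x={\rm diag}(x_1,\dots,x_5)$, the
self-conjugate part cancels and we have
\begin{equation}
F(x)=n_f\Delta(x)~,\qquad F(xP)=-n_f\Delta(x)~,
\label{fam}
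\end{equation}
where
\begin{equation}
\Delta=\chi_{10}+\chi_{\bar5}-\chi_{\overline{10}}-\chi_5
=\prod_{i=1}^5(1-x_i)~.
\end{equation}

Only $\SU(N)$, $\Spin(4k+2)$ and $E_6$ have complex
representations~\cite{slansky}. For $\Spin(N)$ with $N>10$, complex
conjugation of $\C^5=\mathbb R^{10}$ combined with a reflection of an
eleventh axis belongs to $\SO(N)$. Every representation is then
self-conjugate under $\SU(5)$, which is the familiar problem of mirror
families. This leaves $\SU(N)$, $\Spin(10)$ and $E_6$.

Next, $P$ commutes with $\SU(5)$. Indeed, $P$ acts on the multiplet $X$ by
a sign. If the sign were negative, $hP$ would commute with $\SU(5)$, where
$h={\rm diag}(1,1,1,-1,-1)$. Then $F(xhP)=-n_f\Delta(xh)$ would be
symmetric in $x_1,\dots,x_5$. It is not, since it vanishes identically on
$x_1=1$ but not on $x_4=1$. In particular $G\ne\SU(5)$, whose centre is
$\Z_5$.

\subsection{Exclusion of $\SU(N)$}

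Let $G=\SU(N)$, with $N\ge6$. We can diagonalise $P$ and write
$P={\rm diag}((-1)^{p_i})$, with integers $p_i$ such that $p_1=\dots=p_5$
and $\sum p_i=0$. On the torus $\prod z_i=1$, the function
$F=\sum c_\mu z^\mu$ is a symmetric Laurent polynomial with integer
coefficients, and $F(z^{-1})=-F(z)$.

Define the derivation $\partial_pz^\mu=(p\cdot\mu)z^\mu$. On $T_5$, the
terms of $F$ with $p\cdot\mu$ odd add up to $[F(x)-F(xP)]/2$.
Equation~(\ref{fam}) therefore gives, coefficient by coefficient,
\begin{equation}
\partial_pF|_{T_5}\equiv n_f\Delta\pmod2~.
\label{cong}
\end{equation}
Since $F$ is symmetric in $z_6,\dots,z_N$, which all equal 1 on $T_5$, the
left-hand side depends on $p_6,\dots,p_N$ only through their sum $-5p_1$.
It is thus equal to $p_1\,\partial f|_{T_5}$, where $f$ is the restriction
of $F$ to $\SU(6)$ and $\partial$ is the derivation along
$(1,1,1,1,1,-5)$.

Let $e_k$ be the elementary symmetric polynomials in $z_1,\dots,z_6$, and
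put
\begin{equation}
f_0=e_2-e_4+2(e_5-e_1)~.
\end{equation}
This is $F$ for the one-family representation $15+\bar6+\bar6$. It is odd
under $z\to z^{-1}$, and it equals $\Delta$ on $T_5$.

The symmetric polynomial $f-n_ff_0$ vanishes on $z_6=1$, and hence on each
$z_i=1$. The ring of integer Laurent polynomials on the torus of $\SU(6)$
has unique factorisation. Any five of the $z_i$ are independent variables
for it, so the $1-z_i$ are distinct primes. Therefore
\begin{equation}
f=n_ff_0+\gamma\prod_{i=1}^6(1-z_i)~,
\label{factor}
\end{equation}
for some integer Laurent polynomial $\gamma$. The product is invariant
under $z\to z^{-1}$, because $\prod z_i=1$ and it has an even number of
factors. Hence $\gamma(z^{-1})=-\gamma(z)$, and $\gamma$ vanishes at the
identity.

The derivation $\partial$ multiplies each monomial of $e_k$ by $k$ or by
$k-6$, so all the coefficients of $\partial f_0$ are even. Differentiating
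Eq.~(\ref{factor}) and setting $z_6=1$, we find
\begin{equation}
\partial f|_{T_5}\equiv5\gamma\Delta\pmod2~.
\end{equation}
With Eq.~(\ref{cong}) this gives $(n_f-p_1\gamma)\Delta\equiv0$ on $T_5$.
Laurent polynomials modulo 2 form an integral domain, and
$\Delta\not\equiv0$. Thus $n_f\equiv p_1\gamma$ on $T_5$. Evaluating at
the identity, we conclude that $n_f$ is even.

\begin{result}\label{nogo}
For the standard embedding, no representation of any $\SU(N)$ reduces
under a subgroup $\GSM\times\Z_2$ to an odd number of $\Z_2$-odd families
plus a self-conjugate representation.
\end{result}

\subsection{The Groups $\Spin(10)$ and $E_6$}

In $\Spin(10)$, the image of $P$ in $\SO(10)$ commutes with $\SU(5)$ and
squares to one, so it is plus or minus the unit matrix. The lifts of minus
the unit matrix have order four. Hence $P$ is the element $-1$ of
Section {\bf 3.3}. By Result~\ref{spinn}, the connected defect-free groups
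other than $\GSM$ are cases (i)--(iii) with $a=b=0$. All three contain
$P$, so by Result~\ref{crit} strings cannot be avoided.

In $E_6$, the centraliser of $Y$ is generated by $T$, $\GSM$ and
$\SU(2)_I$. Since $P$ commutes with $\GSM$, an $\SU(2)_I$ rotation brings
it into $T$. The centre of $E_6$ is $\Z_3$, so the involution $P$ is
determined by its signs on $10\otimes v_1$ and $10\otimes v_2$. The signs
$(+,+)$ give the identity. The signs $(-,-)$ give $-1\in\SU(6)$, which is
excluded by applying Result~\ref{nogo} to the restriction of $R$ to
$\SU(6)$. We may thus take the signs to be $(+,-)$. Then $P$ is the
element $-1$ of the $\Spin(10)$ generated by $\SU(5)$ and
$10\otimes v_1$.

Let $H\ne K$ be defect-free. By Result~\ref{crit}, $H_0\neq\GSM$ is a
group of Table~\ref{tab} which is normalised by $P$ and does not contain
it. Result~\ref{maxrank} excludes rank 6. At rank 5, the groups $D$, $L$
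and $I$ are invariant under $\SU(2)_I$. The groups of types $Q$, $U$ and
$E$ are specified by a line in $V$, which must be invariant under $P$, and
hence spanned by $v_1$ or $v_2$. We are left with the nine lines of
Eq.~(\ref{lines}), and $P\in T$ normalises all nine groups.

The groups $Q_1$, $U_1$ and $E_1$ have maximal rank in $\Spin(10)$, so
they contain $P$. For the others, write $P=e^{i\pi p}$, where
$p\in\Lambda$ is defined modulo $2\Lambda$. Since $P$ lies in $\Spin(10)$
but not in $\SU(5)$,
\begin{equation}
p\equiv\alpha_1\quad{\rm modulo}\quad\Lambda_0+\Z m+2\Lambda~.
\end{equation}
If $P$ belonged to $H_0$, it would lie in the maximal torus of $H_0$, with
which it commutes. We could then choose $p$ in $\Lambda\cap\mathfrak t_H$,
which equals $\Lambda_H+\Z m$ by Eq.~(\ref{torsion}). The normal of the
line would then be $(1,0)$ modulo 2. This is false for the six remaining
lines, and we arrive at our main statement.

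\begin{result}\label{main}
Let $G$ be a compact, simple, simply connected group of any rank, with the
standard embedding of $\GSM$. Suppose that the unbroken group is
$K=\GSM\times\Z_2$, with $\Z_2$ the matter parity, and that the chiral
spectrum consists of an odd number of families. Then $G$ is $\Spin(10)$ or
$E_6$.

An acceptable scheme with $H\neq K$ produces topological strings after
inflation, unless $G=E_6$ and $H=H_0\rtimes\Z_2$, with $H_0$ one of the
six rank-five groups
\begin{equation}
Q_2~,\quad U_2~,\quad E_2~,\quad D~,\quad L~,\quad I
\end{equation}
of Table~\ref{tab}. For these six groups, it produces no topological
string.
\end{result}

The existence of string-free $E_6$ schemes was already reported in
Ref.~\cite{review}; the new point is the complete list. The six groups
also show that an unbroken discrete symmetry does not always make the
strings topological, as was argued in Ref.~\cite{jeannerot}. None of them
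contains $\U(1)_{B-L}$, since that group contains $P$. This explains why
the survey found no exception when $B-L$ breaks after inflation.

\subsection{F-term Inflation without Strings}

Five of the exceptions are realised by the superpotential (\ref{W}) alone.
The $27$ of $E_6$ contains a $\Spin(10)$ singlet $s$, which is even under
$P$. Its weight vanishes on $\Lambda_0$, $m$ and $\alpha_1$, and equals
$\pm1$ on $\alpha_2$. For the groups $U_2$, $D$, $L$, $E_2$ and $I$, it
therefore generates the defining representation of an $\SU(r)$ factor, or
its conjugate, with $r=4,4,3,2,2$ respectively. We take this multiplet as
$\Phi$.

The $\SU(r)$ D-terms vanish when
$\Phi\Phi^\dagger-\bar\Phi^\dagger\bar\Phi$ is a multiple of the identity.
This matrix has at most one positive and one negative eigenvalue, so it
must vanish. The F-terms then give
\begin{equation}
S=0~,\qquad\bar\Phi=\Phi^\dagger~,\qquad|\Phi|=M~,
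\end{equation}
and the $\U(1)$ D-term vanishes too. The vacuum manifold is exactly the
sphere $S^{2r-1}$. The space $H_0/\GSM$ has the same dimension and covers
it, so the two coincide, and the unbroken group is $\GSM\times\Z_2$.

Inflation then ends without topological defects, and matter parity remains
a gauge symmetry. The bound on $\kappa$ derived from topological strings
in Ref.~\cite{review} does not apply to these models.

\section{Conclusions}

The formation of strings after inflation depends only on the group
unbroken during inflation and on the final unbroken group. For the
standard embedding, we have classified the defect-free groups in $\SU(N)$,
$\Spin(N)$ and $E_6$, with no restriction on the rank or on the type of
subgroup. Among the admissible groups of maximal rank, their fraction
vanishes faster than exponentially as the rank grows, and there are none
if a discrete gauge symmetry commuting with hypercharge survives.

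With three families and a final group $\GSM\times\Z_2$, the genericity
statement of Refs.~\cite{review,jrs} becomes a theorem. Only $\Spin(10)$
and $E_6$ are possible, and strings form except for six subgroups of
$E_6$. In each exception, the rank and $B-L$ are broken before inflation.

These results are topological. We have not studied the stability of
embedded or semilocal strings~\cite{av}, nor the lifetime of metastable
ones, and we have not built the Higgs sectors which break $E_6$ to the six
groups. Nonstandard embeddings of $\GSM$ are covered only by
Section {\bf 2}. If the discrete group left unbroken in the simply
connected $G$ is larger than $\Z_2$, Result~\ref{nogo} does not exclude
$\SU(N)$; Results~\ref{crit}--\ref{e6} then still decide whether strings
form.

\begin{thebibliography}{99}
\bibitem{hybrid} E.~J.~Copeland, A.~R.~Liddle, D.~H.~Lyth, E.~D.~Stewart
and D.~Wands, Phys.\ Rev.\ D {\bf 49}, 6410 (1994); G.~Dvali, Q.~Shafi and
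R.~Schaefer, Phys.\ Rev.\ Lett.\ {\bf 73}, 1886 (1994).
\bibitem{kibble} T.~W.~B.~Kibble, J.\ Phys.\ A {\bf 9}, 1387 (1976).
\bibitem{review} M.~Sakellariadou, {\sl Cosmic Strings}, hep-th/0602276.
\bibitem{act} J.~Raidal, A.~Avgoustidis, E.~Copeland and A.~Moss,
arXiv:2602.18272.
\bibitem{bds} W.~Buchm\"uller, V.~Domcke and K.~Schmitz, arXiv:2307.04691.
\bibitem{jrs} R.~Jeannerot, J.~Rocher and M.~Sakellariadou, Phys.\ Rev.\ D
{\bf 68}, 103514 (2003), hep-ph/0308134.
\bibitem{rjs} J.~Rocher, R.~Jeannerot and M.~Sakellariadou,
hep-ph/0406161.
\bibitem{jeannerot} R.~Jeannerot, {\sl GUT cosmic strings and inflation},
hep-th/0604214.
\bibitem{kls} T.~W.~B.~Kibble, G.~Lazarides and Q.~Shafi, Phys.\ Lett.\ B
{\bf 113}, 237 (1982).
\bibitem{dkn} J.~P.~Derendinger, J.~E.~Kim and D.~V.~Nanopoulos, Phys.\
Lett.\ B {\bf 139}, 170 (1984).
\bibitem{ls} G.~Lazarides and Q.~Shafi, JHEP {\bf 10}, 193 (2019),
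arXiv:1904.06880.
\bibitem{schellekens} A.~N.~Schellekens, Phys.\ Lett.\ B {\bf 237}, 363
(1990).
\bibitem{btd} T.~Br\"ocker and T.~tom Dieck, {\sl Representations of
Compact Lie Groups} (Springer, 1985), Chapters IV and V.
\bibitem{pv} J.~Preskill and A.~Vilenkin, Phys.\ Rev.\ D {\bf 47}, 2324
(1993).
\bibitem{ot} D.~Olive and N.~Turok, Phys.\ Lett.\ B {\bf 117}, 193 (1982).
\bibitem{kb} M.~A.~C.~Kneipp and P.~Brockill, hep-th/0104171.
\bibitem{slansky} R.~Slansky, Phys.\ Rep.\ {\bf 79}, 1 (1981).
\bibitem{martin} S.~P.~Martin, Phys.\ Rev.\ D {\bf 46}, 2769 (1992),
hep-ph/9207218; hep-ph/9307276.
\bibitem{av} A.~Ach\'ucarro and T.~Vachaspati, Phys.\ Rep.\ {\bf 327}, 347
(2000).
\end{thebibliography}

\end{document}
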